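\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\SM{\mathbb{S}}
\def\T{\mathrm{T}}
\def\tr{\mathrm{tr}}
\def\dd{\mathrm{d}}
\def\LL{\mathrm{L}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{elem}[ath]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[ath]{Definition}
\newtheorem{ere}[ath]{Remark}

\title[Conformal Killing tensors on products]
{Conformal Killing tensors on products and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Heil, Moroianu and
Semmelmann, of trace-free conformal Killing $2$-tensors on a product of two
compact Riemannian manifolds. Along a product of two geodesics such a tensor
defines a bounded entire function, and Liouville's theorem separates the
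factors. The same observation leads to a classification in every degree.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}: 53C20, 53C22, 53D25.

\smallskip
\noindent {\it Keywords}: Killing tensors, conformal Killing tensors,
Riemannian products.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor on a Riemannian manifold can be regarded as a polynomial in
the velocities. It is a Killing tensor if this polynomial is conserved along
geodesics, and a conformal Killing tensor if its derivative along geodesics is
divisible by the metric. The trace-free part of a Killing tensor is always
conformal Killing, and one may ask on which manifolds all trace-free conformal
Killing tensors arise in this way. For left-invariant tensors on Lie groups
this question is studied in \cite{dBM}.

Heil, Moroianu and Semmelmann \cite[Theorem 5.1]{HMS} showed that on a product
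of two compact manifolds every trace-free conformal Killing $2$-tensor is built
from Killing $2$-tensors and Killing vector fields of the factors. They split
the equation into a system of four, take traces and divergences, and find a
combination of the resulting second order identities which can be integrated
by parts. The mixed component of the tensor is then prolonged to a parallel
section of an auxiliary bundle, by means of Kostant's formula. More recently,
Matveev and Nikolayevsky \cite{MN} proved that Killing tensors of any degree on
a product with a compact factor are sums of products of Killing tensors of the
factors. Their argument rests on the fact that Killing tensors of the Euclidean
plane have polynomial coefficients, which fails for conformal Killing tensors.

In this note we reprove the theorem of Heil, Moroianu and Semmelmann (Theorem
\ref{product}) by differentiating the tensor only once. If $u$ and $v$ are unit
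vectors tangent to the two factors, then $u+iv$ is a complex null vector, on
which the unknown right-hand side of the conformal Killing equation vanishes.
What remains is the Cauchy--Riemann equation along a product of two geodesics.
By Liouville's theorem, the value of the tensor on $u+iv$ is therefore
invariant under the geodesic flow of each factor separately. The real part of
this value gives the Killing $2$-tensors and the imaginary part gives the
Killing vector fields. No traced equations, divergences or curvature terms
appear. Besides Liouville's theorem and the Hopf--Rinow theorem, we only use
that Killing vector fields form a finite-dimensional space.

Several ingredients have a history. The conservation of conformal Killing
tensors along null geodesics is classical in relativity, cf.\ \cite{WP}. On a
surface, the holomorphic differential attached to a polynomial first integral
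goes back to Birkhoff \cite{Bi} and Kolokoltsov \cite{Ko}; see \cite{Fox} for
the formulation with conformal Killing tensors. From \cite{MN} we take the idea
of exploiting boundedness along products of geodesics, as well as the expansion
in a basis of Killing tensors of one factor.

In the last section, which is not needed for Theorem \ref{product}, we extend
the classification to tensors of arbitrary degree (Theorem \ref{general}). We
are not aware of an earlier proof of this extension.

\section{Preliminaries}

Manifolds are smooth, connected, without boundary and of positive dimension.
Let $(M^n,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. We
identify vectors with $1$-forms, and a symmetric $p$-tensor $K$ with the
homogeneous polynomial $K(X):=K(X,\ldots,X)$. All tensors, including $g$ and
$\nabla K$, are extended complex multilinearly to complex tangent vectors. The
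symmetric product of two vector fields is
$\xi\cdot\zeta:=\xi\otimes\zeta+\zeta\otimes\xi$.

\begin{ede}
A symmetric $p$-tensor $K$ is {\em conformal Killing} if there is a symmetric
$(p-1)$-tensor $k$ such that
\begin{equation}\label{ck}
(\nabla_XK)(X)\;=\;g(X,X)\,k(X)\qquad\mbox{for all } X\in\T M\ .
\end{equation}
It is {\em Killing} if \eqref{ck} holds with $k=0$.
\end{ede}

Up to a constant factor in $k$, this is the equation $\dd K=\LL k$ of
\cite{HMS}. Being a polynomial identity in $X$, it also holds for complex $X$.

Along a geodesic $\gamma$ we have
$\frac{d}{dt}K(\dot\gamma)=(\nabla_{\dot\gamma}K)(\dot\gamma)$. Thus {\em $K$
is Killing if and only if its restriction to the unit tangent bundle is
invariant under the geodesic flow}. In particular, sums and symmetric products
of Killing tensors are Killing, and Killing tensors on a factor of a Riemannian
product pull back to Killing tensors on the product.

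The trace-free part $K_0$ of $K$ is the unique trace-free tensor such that
$K(X)=K_0(X)+g(X,X)K'(X)$ for some symmetric tensor $K'$. For $p=2$ it is
$K-\frac1n\tr(K)\,g$. If $K$ is Killing, then
$(\nabla_XK_0)(X)=-g(X,X)(\nabla_XK')(X)$, so $K_0$ is conformal Killing.

Recall that the space of Killing vector fields of $M$ has dimension at most
$n(n+1)/2$, cf.\ \cite[Ch.~VI, Theorem 3.3]{KN}. We will combine this with the
following remark from linear algebra.

\begin{elem}\label{basis}
Let $V$ be a finite-dimensional vector space of functions on a set $S$. There
are $f_1,\ldots,f_m\in V$ and $u_1,\ldots,u_m\in S$ such that
$f=\sum_a f(u_a)f_a$ for all $f\in V$.
\end{elem}
\begin{proof}
The evaluations at points of $S$ span $V^*$. Choose a basis among them and let
$f_1,\ldots,f_m$ be the dual basis.
\end{proof}

\section{Conformal Killing $2$-tensors on Riemannian products}

From now on $(M,g)$ is the Riemannian product of $(M_1,g_1)$ and $(M_2,g_2)$,
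and tensors on the factors are identified with their pull-backs. We prove the
following statement.

\begin{ath}[{\cite[Theorem 5.1]{HMS}}]\label{product}
Suppose that $M_1$ and $M_2$ are compact. A symmetric $2$-tensor $h$ on $M$ is
trace-free and conformal Killing if and only if
\begin{equation}\label{form}
h\;=\;(K_1+K_2)_0+\sum_{a=1}^m\xi_a\cdot\zeta_a\ ,
\end{equation}
where $K_j$ is a Killing $2$-tensor on $M_j$, the $\xi_a$ are Killing vector
fields on $M_1$, and the $\zeta_a$ are Killing vector fields on $M_2$.
\end{ath}

Let $S_j$ be the unit tangent bundle of $M_j$. We regard $u\in S_1$ and
$v\in S_2$, with base points $x$ and $y$, as orthonormal vectors in
$\T_{(x,y)}M$. The conformal Killing equation enters only through the next
lemma.

\begin{elem}\label{key}
Let $M_1$ and $M_2$ be complete and let $K$ be a conformal Killing tensor on
$M$ of bounded norm. Then the function $(u,v)\mapsto K(u+iv)$ on
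$S_1\times S_2$ is invariant under the geodesic flow of each factor.
\end{elem}
\begin{proof}
Let $\alpha:\RM\to M_1$ and $\beta:\RM\to M_2$ be unit speed geodesics. The
complex vector field $Z:=\dot\alpha(s)+i\dot\beta(t)$ along the map
$(s,t)\mapsto(\alpha(s),\beta(t))$ is parallel, since the metric is a product,
and it satisfies $g(Z,Z)=0$. For $f(s,t):=K(Z)$ we get from \eqref{ck}
$$
\partial_sf+i\,\partial_tf\;=\;
(\nabla_{\dot\alpha}K)(Z)+i\,(\nabla_{\dot\beta}K)(Z)
\;=\;(\nabla_ZK)(Z)\;=\;0\ .
$$
So $f$ is a bounded entire function of $s+it$. By Liouville's theorem it is
constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Each $\xi_a\cdot\zeta_a$ is trace-free, because $\xi_a\perp\zeta_a$. Hence
\eqref{form} is the trace-free part of the Killing tensor
$K_1+K_2+\sum\xi_a\cdot\zeta_a$, and is conformal Killing.

Now let $h$ be trace-free and conformal Killing. Then $h(u+iv,u+iv)=A+2iB$,
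where
$$
A(u,v):=h(u,u)-h(v,v)\qquad\mbox{and}\qquad B(u,v):=h(u,v)\ ,
$$
with $h$ taken at $(x,y)$. By compactness Lemma \ref{key} applies, so $A$ and
$B$ are invariant under both geodesic flows.

\smallskip
{\it The imaginary part.} For fixed $v$, the function $B(\cdot,v)$ is the
restriction to $S_1$ of a $1$-form on $M_1$. It is flow-invariant, so this
$1$-form is a Killing vector field. In the same way $B(u,\cdot)$ is a Killing
vector field on $M_2$ for fixed $u$. Lemma \ref{basis}, applied to the Killing
vector fields of $M_1$ viewed as functions on $S_1$, gives Killing vector
fields $\xi_a$ and vectors $u_a\in S_1$ such that
\begin{equation}\label{B}
B(u,v)\;=\;\sum_a g(\xi_a,u)\,B(u_a,v)\;=\;\sum_a g(\xi_a,u)\,g(\zeta_a,v)\ ,
\end{equation}
where $\zeta_a$ is the Killing vector field $B(u_a,\cdot)$.

\smallskip
{\it The real part.} We claim that for all $u,u'\in S_1$ the difference
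$A(u,v)-A(u',v)$ is independent of $v$. If $u$ and $u'$ lie on one orbit of the
geodesic flow, the difference is zero. If they have the same base point $x$, it
equals $h_{(x,y)}(u,u)-h_{(x,y)}(u',u')$. This is a function of $y$ alone which
is constant along the geodesics of $M_2$, so it is constant. The general case
follows from these two by joining the base points of $u$ and $u'$ with a
geodesic.

Fix $u_0\in S_1$ and $v_0\in S_2$, with base points $x_0$ and $y_0$, and put
$c:=A(u_0,v_0)$. Define symmetric $2$-tensors on $M_1$ and $M_2$ by
$$
K_1:=h|_{M_1\times\{y_0\}}-h(v_0,v_0)\,g_1\ ,\qquad
K_2:=h|_{\{x_0\}\times M_2}+\big(c-h(u_0,u_0)\big)\,g_2\ .
$$
Then $K_1(u,u)=A(u,v_0)$ and $K_2(v,v)=c-A(u_0,v)$ are flow-invariant, so $K_1$
and $K_2$ are Killing tensors. By the claim $A(u,v)-A(u_0,v)=A(u,v_0)-c$, that
is,
\begin{equation}\label{A}
A(u,v)\;=\;K_1(u,u)-K_2(v,v)\ .
\end{equation}

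\smallskip
By \eqref{B} and \eqref{A}, the tensor $D:=h-K_1-K_2-\sum\xi_a\cdot\zeta_a$
satisfies $D(u,v)=0$ and $D(u,u)=D(v,v)$ for all $(u,v)\in S_1\times S_2$. Thus
$D$ is a multiple of $g$ at every point, and $D_0=0$ is equation \eqref{form}.
\end{proof}

\begin{ere}
The proof works unchanged for complete factors, provided that $h$ is bounded.
It is not enough that one factor be compact. On the flat cylinder
$(\RM/2\pi\ZM)\times\RM$ with coordinates $(s,t)$, the trace-free tensor
$$
h\;=\;e^{-t}\big(\cos s\,(ds\otimes ds-dt\otimes dt)+\sin s\;ds\cdot dt\big)
$$
satisfies \eqref{ck} with $k=e^{-t}(\cos s\,dt-\sin s\,ds)$, whereas every
tensor of the form \eqref{form} has constant coefficients.
\end{ere}

\section{Conformal Killing tensors of arbitrary degree}

Lemma \ref{key} holds in every degree, so only the algebraic part of the proof
has to be adapted. We use that the Killing tensors of a given degree on a
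connected Riemannian manifold form a finite-dimensional space
\cite[Theorem 4.3]{Th}. We write $PQ$ for the tensor with polynomial
$P(X)Q(X)$, which is the symmetric product up to normalization.

\begin{ath}\label{general}
Let $M_1$ and $M_2$ be complete, and let $K$ be a trace-free conformal Killing
$p$-tensor on $M$ of bounded norm. Then $K=\big(\sum_{a=1}^mP_aQ_a\big)_0$,
where $P_a$ and $Q_a$ are Killing tensors on $M_1$ and $M_2$ whose degrees add
up to $p$.
\end{ath}
\begin{proof}
Let $\cP_d$ be the space of restrictions to $S_1$ of complex-valued symmetric
$d$-tensors on $M_1$, with $\cP_d=0$ for $d<0$. Let $\cK_d\subset\cP_d$ be the
subspace of flow-invariant functions, i.e.\ of complex Killing tensors. Since
$g_1=1$ on $S_1$, we have $\cP_{d-2}\subset\cP_d$ and $\cK_{d-2}\subset\cK_d$.
Put $\cV_d:=\cP_d\oplus\cP_{d-1}$, so that $\cV_{d-1}\subset\cV_d$. The map
$u\mapsto-u$ sends orbits to orbits, so the even and odd parts of an invariant
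function are invariant. The invariant elements of $\cV_d$ thus form the space
$\cK_d\oplus\cK_{d-1}$.

For $d=0,\ldots,p$ choose real Killing $d$-tensors spanning freely a complement
of $\cK_{d-2}$ in $\cK_d$. Together they form a basis $P_1,\ldots,P_m$ of
$\cK:=\cK_p\oplus\cK_{p-1}$. If $d_a$ denotes the degree of $P_a$, then
$\cK\cap\cV_d$ is spanned by the $P_a$ with $d_a\le d$.

Set $F(u,v):=K(u+iv)$. By Lemma \ref{key} we have $F(\cdot,v)\in\cK$ for every
$v$, so
$$
F(u,v)\;=\;\sum_aP_a(u)\,q_a(v)
$$
with uniquely determined functions $q_a$ on $S_2$. By Lemma \ref{basis}, each
$q_a$ is a linear combination of functions $F(u_b,\cdot)$, and is therefore
smooth and flow-invariant. From $F(-u,-v)=(-1)^pF(u,v)$ we get
$q_a(-v)=(-1)^{p-d_a}q_a(v)$.

We next bound the degree of $q_a$. The $a$-th coordinate functional on $\cK$
vanishes on $\cK\cap\cV_{d_a-1}$, so it extends to a linear functional
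$\lambda$ on $\cV_p$ which vanishes on $\cV_{d_a-1}$. Fix $y\in M_2$. In linear
coordinates on $\T_yM_2$ we have $F(\cdot,v)=\sum_{|I|\le p}v^Ic_I$ with
$c_I\in\cP_{p-|I|}$, whence
$$
q_a(v)\;=\;\lambda\big(F(\cdot,v)\big)\;=\;
\sum_{|I|\le p-d_a}v^I\,\lambda(c_I)\ .
$$
By parity we may discard the terms with $p-d_a-|I|$ odd. Multiplying the others
by powers of $g_2$, we see that $q_a$ is the restriction of a complex symmetric
tensor of degree $p-d_a$ on $M_2$, which is smooth and Killing because $q_a$ is
smooth and flow-invariant. After multiplying this tensor by a power of $i$, we
can write $q_a(v)=\tilde Q_a(iv)$ with $\tilde Q_a$ a complex Killing tensor of
degree $p-d_a$.

Let $D:=K-\sum P_a\tilde Q_a$ and fix $(x,y)\in M$. By homogeneity, the
polynomial $D(u+iv)$ on $\T_xM_1\times\T_yM_2$ vanishes whenever $|u|=|v|$.
Write $u=(r,w)$ in orthonormal coordinates, with $r\in\RM$, and divide this
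polynomial by $|u|^2-|v|^2$, which is monic in $r$. The remainder has degree at
most one in $r$. For $(w,v)$ in the non-empty open set $|w|<|v|$ it vanishes at
two values of $r$, so it is zero. Hence $D(X)$ is divisible by $g(X,X)$, i.e.\
$D_0=0$. Taking real parts proves the theorem with
$Q_a:=\mathrm{Re}\,\tilde Q_a$.
\end{proof}

\begin{ere}
Conversely, each tensor $\big(\sum P_aQ_a\big)_0$ is conformal Killing, being
the trace-free part of a Killing tensor. Theorem \ref{general} thus describes
all trace-free conformal Killing tensors on a product of compact manifolds.
\end{ere}

\begin{thebibliography}{9}

\bibitem{dBM} V. del Barco, A. Moroianu,
{\sl Conformal Killing symmetric tensors on Lie groups},
J. Lie Theory {\bf 32} (2022), 1--22.

\bibitem{Bi} G. D. Birkhoff,
{\sl Dynamical systems},
Amer. Math. Soc. Colloq. Publ. {\bf 9}, 1927.

\bibitem{Fox} D. J. F. Fox,
{\sl Einstein-like geometric structures on surfaces},
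arXiv:1011.5723.

\bibitem{HMS} K. Heil, A. Moroianu, U. Semmelmann,
{\sl Killing and conformal Killing tensors},
J. Geom. Phys. {\bf 106} (2016), 383--400; arXiv:1512.03734.

\bibitem{KN} S. Kobayashi, K. Nomizu,
{\sl Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{Ko} V. N. Kolokoltsov,
{\sl Geodesic flows on two-dimensional manifolds with an additional first
integral that is polynomial in the velocities},
Math. USSR-Izv. {\bf 21} (1983), 291--306.

\bibitem{MN} V. S. Matveev, Y. Nikolayevsky,
{\sl Killing tensors on reducible spaces},
arXiv:2401.07620.

\bibitem{Th} G. Thompson,
{\sl Killing tensors in spaces of constant curvature},
J. Math. Phys. {\bf 27} (1986), 2693--2699.

\bibitem{WP} M. Walker, R. Penrose,
{\sl On quadratic first integrals of the geodesic equations for type $\{22\}$
spacetimes},
Comm. Math. Phys. {\bf 18} (1970), 265--274.

\end{thebibliography}

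\end{document}
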